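\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theostar}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ch}{\mathcal X}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{Subgroup growth of noncommutative universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $d\ge 3$ and $r\ge 2$ the noncommutative universal lattice $\EL_d(\ZZ\langle t_1,\dots,t_r\rangle)$ and its Steinberg cover have subgroup growth of type $n^{(\log n)^2}$. This is therefore the fastest growth possible for elementary groups of degree at least three over finitely generated rings. We also prove that automorphism groups of free groups and mapping class groups of once-punctured surfaces of genus at least two have strictly faster subgroup growth.
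\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgroup growth}

For a finitely generated group $\Gamma$, let $s_n(\Gamma)$ be the number of its subgroups of index at most $n$. We say that $\Gamma$ has \emph{subgroup growth of type $f(n)$} if $\log s_n(\Gamma)/\log f(n)$ lies between two positive constants for all large $n$. Logarithms are to the base $2$. The standard reference on the subject is the book of A.~Lubotzky and D.~Segal \cite{LS}.

The growth type is known for the classical groups of matrices of size $d\ge3$. Lubotzky \cite{Lub} showed that it is $n^{\log n/\log\log n}$ for $\SL_d(\ZZ)$, and the constant in the exponent was found later in \cite{GLP,LN}. For $\SL_d(\FF_p[t])$ it is $n^{\log n}$, by M.~Ab\'ert, N.~Nikolov and B.~Szegedy \cite{ANS}. These results depend on the congruence subgroup property, which reduces the problem to a count in explicit finite matrix groups.

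Both groups are instances of the group $\EL_d(R)$ generated by the elementary $d\times d$ matrices over a finitely generated ring $R$. (Our rings are associative and unital.) This paper answers the following question: \emph{how fast can the subgroup growth of $\EL_d(R)$ be?} Every such group is a quotient of a \emph{noncommutative universal lattice}
\[
\EL_d(\ZZ\langle t_1,\dots,t_r\rangle),
\]
so the problem is to find the subgroup growth of the latter.

These groups are best known for their role in the construction of expanders. M.~Kassabov \cite{Kas} used them to produce expanding quotients of unbounded rank, and M.~Ershov and A.~Jaikin-Zapirain \cite{EJ} proved that they have property~(T). Kassabov's quotients include large direct powers of $\SL_{ds}(\FF_p)$, and these give a lower bound of the form $n^{c\log n}$. We are not aware of any earlier upper bound. Property~(T) does not suggest one, since Kazhdan groups can have much faster subgroup growth \cite{Ers,BK}. The congruence subgroup property is not available either: M.~Kassabov and N.~Nikolov \cite{KN} showed that over $\ZZ[t]$ the congruence kernel can already fail to be finitely generated.

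\subsection{Universal lattices}

For $d\ge 3$ the \emph{Steinberg group} $\St_d(R)$ has generators $x_{ij}(a)$, where $1\le i\ne j\le d$ and $a\in R$, and relations
\begin{align*}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\\
[x_{ij}(a),x_{jl}(b)]&=x_{il}(ab) &&\text{if } i\ne l,\\
[x_{ij}(a),x_{kl}(b)]&=1 &&\text{if } j\ne k \text{ and } i\ne l.
\end{align*}
It is perfect, and it maps onto $\EL_d(R)$ by sending $x_{ij}(a)$ to the corresponding elementary matrix. If $R$ is generated by $t_1,\dots,t_r$, then $\St_d(R)$ is generated by the $x_{ij}(a)$ with $a\in\{1,t_1,\dots,t_r\}$. Our main result is the following.

\begin{theostar}\label{main}
Let $d\ge3$ and $r\ge 2$. There are constants $c,C>0$, depending only on $d$ and $r$, with the following properties.
\begin{enumerate}
\item For every ring $R$ generated by $r$ elements and every $n\ge 2$,
\[
s_n(\EL_d(R))\le s_n(\St_d(R))\le n^{C(\log n)^2}.
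\]
\item For $R=\ZZ\langle t_1,\dots,t_r\rangle$ and all large $n$,
\[
s_n(\EL_d(R))\ge n^{c(\log n)^2}.
\]
\end{enumerate}
In particular, the noncommutative universal lattices and their Steinberg covers have subgroup growth of type $n^{(\log n)^2}$.
\end{theostar}

The upper bound counts all subgroups of finite index, whether or not they are congruence subgroups.

\subsubsection{The lower bound}\label{sec_lower}

This part is short, so we prove it here. Fix a prime $p$, let $\mm$ be the ideal $(t_1,t_2)$ of $\FF_p\langle t_1,t_2\rangle$, and put $R_h=\FF_p\langle t_1,t_2\rangle/\mm^h$. This algebra has dimension $2^h-1$. We only use that $R$ maps onto $R_h$ for every $h$.

Put $k=2^h$ and let $N$ be the kernel of $\EL_d(R_{2h})\to\EL_d(R_h)$. Its index is at most $p^{d^2k}$. It lies in $1+\Mat_d(\mm^h/\mm^{2h})$, so it is an elementary abelian $p$-group. It contains the elementary matrices with $(1,2)$ entry in $\mm^h/\mm^{2h}$, so its rank is at least $k^2-k$. Counting the subgroups of index $p^k$ in $N$ (Lemma~\ref{subspaces}) gives
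\[
s_{p^{(d^2+1)k}}(\EL_d(R))\ge p^{k^3-2k^2}.
\]
Since $k$ can be any power of $2$ and $s_n$ is nondecreasing, part (2) follows.

\subsubsection{The upper bound}

We sort the subgroups $H$ of index at most $n$ according to their intersections with the root subgroups $X_{ij}=x_{ij}(R)$. The commutator relation forces these intersections to be defined by matrix coefficients of small $R$-modules, which leaves $n^{O((\log n)^2)}$ possibilities (Proposition~\ref{profiles}).

The main step is to show that these intersections nearly determine $H$: all the subgroups that share them contain a common subgroup of index $n^{O(\log n)}$ (Proposition~\ref{index}). We prove this by estimating orbit sizes. If all root subgroups have orbits of size at most $n$ at some point, then they have orbits of size $n^{O(\log n)}$ at the neighbouring points. Iterating this estimate would square the logarithm at every step. We avoid that loss by moving along the diagonal subgroup, which preserves the sizes of root orbits, and then counting in the big Bruhat cell.

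The proof uses two published theorems on finite groups, due to Nikolov and Segal and to A.~Lucchini, M.~Moscatiello and P.~Spiga. Both rely on the classification of finite simple groups.

\subsection{Automorphism groups}

It is natural to compare Theorem~\ref{main} with the other familiar noncommutative analogues of $\SL_d(\ZZ)$. They turn out to have more subgroups than any $\EL_d(R)$ with $d\ge 3$.

\begin{theostar}\label{aut}
Let $\Pi$ be a free group of finite rank at least $2$, or the fundamental group of a closed orientable surface of genus at least $2$. Let $\Gamma\le\Aut(\Pi)$ be a finitely generated group containing the inner automorphisms. Then there is $c>0$ such that, for all large $n$,
\[
s_n(\Gamma)\ge n^{c(\log n)^2\log\log n}.
\]
\end{theostar}

This applies to $\Aut(F_r)$ and to the mapping class group of a once-punctured surface of genus at least $2$. We have no matching upper bound, and we do not determine the growth type of these groups.

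\subsection{Layout of the paper}

Section~\ref{sec_examples} illustrates the scope of Theorem~\ref{main}. Section~\ref{sec_profiles} counts the possible intersections with root subgroups, and Section~\ref{sec_steinberg} describes the finite quotients of Steinberg groups. The two are combined in Section~\ref{sec_upper} to prove the upper bound. Section~\ref{sec_aut} proves Theorem~\ref{aut} and can be read on its own. The facts about finite groups that we need are collected in Appendix~\ref{appendix}.

\section{Examples}\label{sec_examples}

\subsection{Other rings with maximal growth}

The argument of \S\ref{sec_lower} applies to every ring that maps onto all the $R_h$. So, for $d\ge3$, the groups $\EL_d(R)$ and $\St_d(R)$ also have growth type $n^{(\log n)^2}$ when $R=\FF_p\langle t_1,\dots,t_r\rangle$ with $r\ge2$. The same is true for $R=\ZZ[\Lambda]$ whenever $\Lambda$ is a finitely generated group with a nonabelian free quotient, for instance a hyperbolic surface group of genus at least $2$.

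\subsection{Finitely presented Kazhdan groups}

For $d\ge4$ the group $\St_d(\ZZ\langle t_1,\dots,t_r\rangle)$ is finitely presented \cite{KM} and has property~(T) \cite{EJ}. For $r\ge2$, Theorem~\ref{main} thus gives finitely presented Kazhdan groups of growth type $n^{(\log n)^2}$.

\subsection{Level and index}

In $\SL_d(\ZZ)$ the level of a congruence subgroup is polynomially bounded in its index. This fails over free rings. The matrix ring $\Mat_s(\FF_p)$ is generated by two elements, so $\EL_d(\ZZ\langle t_1,t_2\rangle)$ maps onto $\SL_{ds}(\FF_p)$. The stabiliser of a nonzero vector has index $p^{ds}-1$, while its level is an ideal of index $p^{s^2}$. For this reason we sort subgroups by their intersections with the $X_{ij}$ and not by their level.

\subsection{Degree two}

The hypothesis $d\ge3$ is necessary. The group $\EL_2(\ZZ)=\SL_2(\ZZ)$ has a nonabelian free subgroup of finite index, so its growth type is $n^n$.

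\section{Intersections with root subgroups}\label{sec_profiles}

Until the end of Section~\ref{sec_upper}, $d\ge3$ and $R$ is a ring generated by $r$ elements. The letter $C$ denotes constants that depend only on $d$ and $r$ and may change from line to line.

\subsection{Products of additive subgroups}

A \emph{character} of an abelian group is a homomorphism to $\QQ/\ZZ$. For $m\ge2$, let $\Ch(m)$ be the set of characters of $(R,+)$ that vanish on some left ideal of index at most $m$.

\begin{lem}\label{chars}
We have $|\Ch(m)|\le m^{r\log m+4}$.
\end{lem}

\begin{proof}
Every $\chi\in\Ch(m)$ has the form $\chi(a)=f(av)$, where $M$ is a left $R$-module of order at most $m$, $v\in M$, and $f$ is a character of $M$. There are at most $m^2$ abelian groups of order at most $m$. Each is generated by at most $\log m$ elements, so it has at most $m^{\log m}$ endomorphisms. A module structure is determined by $r$ endomorphisms. Finally, there are at most $m^2$ pairs $(v,f)$.
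\end{proof}

For additive subgroups $A,B\le R$, let $AB$ be the additive subgroup generated by the products $ab$ with $a\in A$ and $b\in B$. The next lemma is a form of the classical principle, going back to Sch\"utzenberger \cite{Sch}, that a linear form of finite Hankel rank is a matrix coefficient.

\begin{lem}\label{product}
Let $A,B$ be additive subgroups of index at most $m$ in $R$. Then every character that vanishes on $AB$ belongs to $\Ch(m^2)$. In particular $|R:AB|\le|\Ch(m^2)|$.
\end{lem}

\begin{proof}
Suppose that $\chi(AB)=0$. The set $L=\{b\in R:\chi(Rb)=0\}$ is a left ideal on which $\chi$ vanishes. For $b\in B$, the map $a\mapsto\chi(ab)$ is a character of $R/A$. This defines a homomorphism from $B$ to a group of order at most $m$, with kernel contained in $L$. Hence $|R:L|\le m^2$.

Characters separate the points of $R/AB$. So this group is finite, and its order is the number of its characters.
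\end{proof}

\subsection{Profiles}

For a subgroup $H\le\St_d(R)$ put
\[
A_{ij}(H)=\{a\in R: x_{ij}(a)\in H\}.
\]
We call the family $(A_{ij}(H))_{i\ne j}$ the \emph{profile} of $H$. These are additive subgroups of $R$, of index at most that of $H$. By the commutator relation,
\begin{equation}\label{net}
A_{il}(H)\,A_{lj}(H)\subset A_{ij}(H)\qquad\text{for distinct } i,j,l.
\end{equation}

\begin{prp}\label{profiles}
Let $n\ge2$. The subgroups of index at most $n$ in $\St_d(R)$ have at most $2^{C(\log n)^3}$ different profiles. For each such profile $(A_{ij})$ there is a two-sided ideal $J\subset\bigcap_{i\ne j}A_{ij}$ that is contained in at most $2d^2(\log n)^2$ maximal two-sided ideals of $R$.
\end{prp}

\begin{proof}
The group $R/A_{ij}$ has order at most $n$. So $A_{ij}$ is the common kernel of a list of $\lfloor\log n\rfloor$ characters, with repetitions allowed. By \eqref{net} and Lemma~\ref{product}, these characters lie in $\Ch(n^2)$. There are thus at most $|\Ch(n^2)|^{d^2\log n}$ profiles, and Lemma~\ref{chars} gives the first claim.

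For each character $\chi$ in these lists, choose a left ideal $L_\chi\subset\ker\chi$ of index at most $n^2$. Let $J$ be the annihilator of $M=\bigoplus_\chi R/L_\chi$. Then $J$ lies in every $L_\chi$, hence in every $A_{ij}$. The finite ring $R/J$ acts faithfully on $M$, so each of its simple modules is a composition factor of $M$. The number of its maximal ideals is therefore at most the length of $M$, which is at most $d^2\log n\cdot 2\log n$.
\end{proof}

\section{Finite quotients of Steinberg groups}\label{sec_steinberg}

In this section $S$ is a finite quotient ring of $R$. We write $\Sigma=\St_d(S)$, and $\pi:\Sigma\to\EL_d(S)$ for the natural map. Elements of the root subgroups $X_{ij}$ are called \emph{root elements}. They are \emph{simple} if $|i-j|=1$. By the commutator relation, every root element is a product of at most $C$ simple ones.

Let $U^+$ and $U^-$ be the subgroups generated by the $X_{ij}$ with $i<j$ and with $i>j$ respectively. The map $\pi$ is injective on each of them, and their elements are written uniquely as products of root elements in a fixed order \cite[\S5]{Mil}. Let $T\le\Sigma$ be the preimage of the diagonal matrices. It contains $\ker\pi$.

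\subsection{Gauss decomposition}

For $i\ne j$ let $L_{ij}=\langle X_{ij},X_{ji}\rangle$. If $l\notin\{i,j\}$, the defining relations show that $L_{ij}$ normalises the two abelian groups
\begin{equation}\label{VW}
X_{il}X_{jl}\qquad\text{and}\qquad X_{li}X_{lj},
\end{equation}
and $\pi$ is injective on both. Also $L_{ij}$ centralises $X_{kl}$ when $k,l\notin\{i,j\}$.

Let $\Theta$ be the set of elements of $T$ that, for some $i$, are products of at most seven elements of $X_{i,i+1}\cup X_{i+1,i}$. Note that $1\in\Theta$. If $\theta\in\Theta$ and $\pi(\theta)=\diag(u_1,\dots,u_d)$, then
\begin{equation}\label{conj}
\theta\,x_{kl}(a)\,\theta^{-1}=x_{kl}(u_k\,a\,u_l^{-1}).
\end{equation}
For $\{k,l\}\ne\{i,i+1\}$ this follows from the previous paragraph. For $\{k,l\}=\{i,i+1\}$ it then follows by writing $x_{kl}(a)=[x_{km}(a),x_{ml}(1)]$ with a third index $m$.

The next lemma is O.~Tavgen's reduction to rank one \cite{Tav}, in which we keep track of the diagonal factors.

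\begin{lem}\label{gauss}
If $g\in\Sigma$ is a product of $m$ simple root elements, then $g\in\Theta^m\,U^+U^-U^+$. If moreover $g\in T$, then $g\in\Theta^m$.
\end{lem}

\begin{proof}
We first observe that any $\left(\begin{smallmatrix}a&b\\ c&e\end{smallmatrix}\right)\in\GL_2(S)$ can be made diagonal by multiplying it on the right by an upper, a lower and an upper elementary matrix. Indeed $cS+eS=S$, and finite rings have stable rank one \cite{Bass}, so $e+cs$ is a unit for some $s$. The first multiplication makes the $(2,2)$ entry a unit, and the second clears the $(2,1)$ entry. The $(1,1)$ entry is then a unit, and the third clears the $(1,2)$ entry.

By \eqref{conj} and induction on $m$, the first assertion reduces to the inclusion
\[
y\,U^+U^-U^+\subset\Theta\,U^+U^-U^+
\]
for a simple root element $y$. This is clear if $y\in U^+$, so suppose that $y\in X_{i+1,i}$. Put $X^+=X_{i,i+1}$ and $X^-=X_{i+1,i}$. Write $U^\pm=X^\pm V^\pm$, where $V^\pm$ is generated by the other root subgroups of $U^\pm$. Both $V^+$ and $V^-$ are normalised by $L_{i,i+1}$, so
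\[
U^+U^-U^+=X^+X^-X^+\cdot V^+V^-V^+.
\]
Given $w\in X^+X^-X^+$, the observation above provides $w'\in X^+X^-X^+$ such that $yw(w')^{-1}$ has diagonal image. This element lies in $\Theta$, which proves the inclusion.

Now let $g\in T$, and write $g=\theta\,uvu'$ with $\theta\in\Theta^m$, $u,u'\in U^+$ and $v\in U^-$. Since $\pi(uvu')$ is diagonal, $\pi(v)$ is upper triangular, and so $v=1$. Then $\pi(uu')$ is diagonal, and so $uu'=1$.
\end{proof}

It follows that $T$ is generated by $\Theta$. By \eqref{conj} and the lemma,
\begin{equation}\label{torus}
T\text{ normalises every }X_{ij},\qquad\text{and}\qquad \Sigma=U^+U^-U^+\,T.
\end{equation}

\subsection{Bounded width}

The group $T$ contains both the kernel of $\pi$ and the commutator subgroup of the units of $S$, up to lifting. We do not describe either of these. The following bound is enough.

\begin{prp}\label{width}
There is $m=m(d,r)$ with the following property. Let $G$ be a finite quotient of $\Sigma$ through which $\pi$ factors. Then $T$ and $\Theta^m$ have the same image in $G$.
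\end{prp}

\begin{proof}
The group $G$ is perfect, and it has a symmetric generating set consisting of the images of at most $2d^2(r+1)$ root elements. By Theorem~\ref{NS}, every element of $G$ is the image of a product of at most $C$ conjugates of root elements.

By \eqref{torus}, every conjugate of a root element has the form $uyu^{-1}$, with $u\in U^+U^-U^+$ and $y$ a root element. It is therefore a product of at most $C$ simple root elements. So, for some $m=m(d,r)$, every element of $G$ has a lift $g\in\Sigma$ that is a product of $m$ simple root elements.

If we start from an element of the image of $T$, then $\pi(g)$ is diagonal, because $\pi$ factors through $G$. Lemma~\ref{gauss} now gives $g\in\Theta^m$.
\end{proof}

\section{Sharp upper bound for the subgroup growth of Steinberg groups}\label{sec_upper}

Our goal is the following estimate, from which the upper bound follows quickly.

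\begin{prp}\label{index}
Let $n\ge2$ and let $K\le\St_d(R)$ be a subgroup of finite index. Suppose that every $A_{ij}(K)$ has index at most $n$ in $R$. Suppose also that every $A_{ij}(K)$ contains a fixed two-sided ideal $J$, which lies in at most $\nu$ maximal two-sided ideals. Then
\[
|\St_d(R):K|\le 2^{C((\log n)^2+\nu)}.
\]
\end{prp}

We fix such a $K$, which we may assume to be proper. Let $\Omega=\St_d(R)/K$, with base point $\omega_0=K$.

\subsection{Passing to a finite ring}

\begin{lem}\label{level}
The action on $\Omega$ factors through $\St_d(S)$, for a finite quotient $S$ of $R$ with at most $\nu$ maximal two-sided ideals.
\end{lem}

\begin{proof}
Let $I_{ij}$ be the set of $a\in R$ such that $x_{ij}(a)$ acts trivially on $\Omega$. For distinct $i,j,l$, the commutator relation gives $I_{ij}R\subset I_{il}$ and $RI_{ij}\subset I_{lj}$. Hence all the $I_{ij}$ are equal to one two-sided ideal $I$, of finite index. The action factors through $\St_d(S)$ with $S=R/I$. Maximal ideals are prime, so it remains to show that $I$ contains a power of $J$.

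We use a standard argument (compare \cite{Tits}). For a two-sided ideal $\mathfrak a$, let $E(\mathfrak a)$ be the subgroup generated by all the $x_{kl}(\mathfrak a)$. Let $y\in X_{ij}$. If $(k,l)\ne(j,i)$, then $y\,x_{kl}(\mathfrak a)\,y^{-1}\subset E(\mathfrak a)$. Since $x_{ji}(ab)=[x_{jl}(a),x_{li}(b)]$, it follows that $yE(\mathfrak a^2)y^{-1}\subset E(\mathfrak a)$.

Choose $M$ so that every point of $\Omega$ has the form $g\omega_0$, with $g$ a product of $M$ root elements. For such a $g$ we get $g^{-1}E(J^{2^M})g\subset E(J)\subset K$. Hence $J^{2^M}\subset I$.
\end{proof}

We now use the notation of Section~\ref{sec_steinberg} for this ring $S$. Let $G$ be the image of $\Sigma$ in $\Sym(\Omega)\times\EL_d(S)$. It is finite and $\pi$ factors through it.

\subsection{Orbits of the diagonal subgroup}

\begin{lem}\label{orbit}
We have $|T\omega_0|\le 2^{C(\log n)^2}$.
\end{lem}

\begin{proof}
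Call $\omega\in\Omega$ \emph{good} if $|X_{ij}\omega|\le n$ for all $i\ne j$. The base point is good by hypothesis. Since $T$ normalises the root subgroups, every point of $T\omega_0$ is good.

Let $\omega$ be good, and fix distinct $i,j,l$. The two abelian groups in \eqref{VW} have orbits of size at most $n^2$ at $\omega$. They are normalised by $L_{ij}$, so they have orbits of size at most $n^2$ at \emph{every} point $\omega'\in L_{ij}\omega$. Let $K'$ be the stabiliser of such an $\omega'$ in $\St_d(R)$. Then $A_{il}(K')$, $A_{jl}(K')$, $A_{li}(K')$ and $A_{lj}(K')$ all have index at most $n^2$. By \eqref{net} and Lemma~\ref{product},
\[
|X_{ij}\omega'|\le q\quad\text{and}\quad|X_{ji}\omega'|\le q,\qquad\text{where } q=|\Ch(n^4)|.
\]

So the products of at most seven elements of $X_{ij}\cup X_{ji}$ take $\omega$ to at most $(2q)^7$ points. Thus $|\Theta\omega|\le d(2q)^7$ for every good $\omega$. The points of $\Theta\omega$ are again good, so the same bound can be used repeatedly. With $m$ as in Proposition~\ref{width},
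\[
|T\omega_0|=|\Theta^m\omega_0|\le\bigl(d(2q)^7\bigr)^m.
\]
Finally, $q\le2^{C(\log n)^2}$ by Lemma~\ref{chars}.
\end{proof}

\subsection{The big cell}

Let $\overline T$ be the image of $T$ in $G$, and identify $U^\pm$ with their images in $G$. A matrix has at most one factorisation as a lower unitriangular, an invertible diagonal and an upper unitriangular matrix. So the product map $U^-\times\overline T\times U^+\to G$ is injective.

\begin{lem}\label{cell}
We have $|U^-|\,|\overline T|\,|U^+|\ge4^{-d\nu}|G|$.
\end{lem}

\begin{proof}
Let $D$ be the diagonal subgroup of $\GL_d(S)$. The group $\overline T$ is the full preimage in $G$ of $D\cap\EL_d(S)$. Therefore
\[
|G:\overline T|=|\EL_d(S):D\cap\EL_d(S)|\le|\GL_d(S):D|\le\frac{|S|^{d^2}}{|S^\times|^d}.
\]
Since $|U^-||U^+|=|S|^{d^2-d}$, it is enough to show that $|S^\times|/|S|\ge4^{-\nu}$. This ratio is unchanged when we divide $S$ by its radical. The quotient is a product of at most $\nu$ matrix rings over finite fields, and in each of them the proportion of units is at least $\prod_{i\ge1}(1-2^{-i})>1/4$.
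\end{proof}

\begin{proof}[Proof of Proposition~\ref{index}]
Let $G_0$ be the stabiliser of $\omega_0$ in $G$. It meets each root subgroup in a subgroup of index at most $n$. Taking products in a fixed order, we get $|G_0\cap U^\pm|\ge n^{-d(d-1)/2}|U^\pm|$. Also $|G_0\cap\overline T|=|\overline T|/|T\omega_0|$. The injectivity of the product map now gives
\[
|G_0|\ge|G_0\cap U^-|\,|G_0\cap\overline T|\,|G_0\cap U^+|\ge\frac{|U^-|\,|\overline T|\,|U^+|}{n^{d^2}\,|T\omega_0|}.
\]
By Lemmas~\ref{orbit} and~\ref{cell}, we conclude that $|\Omega|=|G:G_0|\le4^{d\nu}\,n^{d^2}\,2^{C(\log n)^2}$.
\end{proof}

\subsection{Conclusion}

Let $\Gamma=\St_d(R)$ and $n\ge2$. Fix the profile of some subgroup of index at most $n$, and let $\mathcal H$ be the set of all subgroups of index at most $n$ with this profile. Since $\Gamma$ is finitely generated, $\mathcal H$ is finite. So $K=\bigcap_{H\in\mathcal H}H$ has finite index, and it has the same profile. Propositions~\ref{profiles} and~\ref{index} give
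\[
|\Gamma:K|\le2^{C(\log n)^2}.
\]

Every $H\in\mathcal H$ is the last term of a chain $\Gamma=H_0>H_1>\dots>H_s=H$, where each term is maximal in the previous one and $s\le\log n$. All the terms contain $K$. We apply Theorem~\ref{LMS} in the quotient by the normal core of $K$. Once $H_i$ is chosen, there are at most $b=a|\Gamma:K|^{3/2}$ choices for $H_{i+1}$. Hence
\[
|\mathcal H|\le(b+1)^{\log n}\le2^{C(\log n)^3}.
\]
By Proposition~\ref{profiles} there are at most $2^{C(\log n)^3}$ profiles, so $s_n(\Gamma)\le2^{C(\log n)^3}$. Since $\EL_d(R)$ is a quotient of $\Gamma$, this completes the proof of Theorem~\ref{main}. \qed

\section{A lower bound for automorphism groups}\label{sec_aut}

Let $\Pi$ and $\Gamma$ be as in Theorem~\ref{aut}, and let $y_1,\dots,y_b$ generate $\Pi$.

\subsection{The Zassenhaus filtration}

Let $\mathfrak i$ be the augmentation ideal of $\FF_2[\Pi]$, and put $D_j=\Pi\cap(1+\mathfrak i^j)$. We recall some standard facts \cite[Chapters 11 and 12]{DDMS}. The $D_j$ are characteristic, $[D_i,D_j]\subset D_{i+j}$, and squares of elements of $D_j$ lie in $D_{2j}$. The quotients $\mathcal L_j=D_j/D_{j+1}$ form a restricted Lie algebra $\mathcal L$ over $\FF_2$, generated by $\mathcal L_1$. Their dimensions $\ell_j$ satisfy Jennings' formula
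\[
\prod_{j\ge1}(1+z^j)^{\ell_j}=\sum_{j\ge0}\dim(\mathfrak i^j/\mathfrak i^{j+1})\,z^j.
\]

The right-hand side equals $(1-rz)^{-1}$ for the free group of rank $r$, and $(1-2gz+z^2)^{-1}$ for the surface group of genus $g$ (see \cite{MRT}). In both cases it is $(1-\lambda z)^{-1}(1-\mu z)^{-1}$ with $\lambda>1>\mu\ge0$. In particular $\ell_j=O(\lambda^j)$. Comparing logarithmic derivatives gives
\[
\sum_{j\mid N}(-1)^{N/j-1}j\,\ell_j=\lambda^N+\mu^N.
\]
The proper divisors of $N$ contribute $O(N^2\lambda^{N/2})$, so
\begin{equation}\label{witt}
\ell_N\sim\lambda^N/N.
\end{equation}

\subsection{A large abelian quotient}

We use a mod $2$ version of the homomorphisms of S.~Andreadakis, D.~Johnson and S.~Morita \cite{And,Joh,Mor}. For $h\ge1$, let $\Gamma_h$ be the kernel of the action of $\Gamma$ on $\Pi/D_{h+1}$.

\begin{lem}\label{johnson}
The group $\Gamma_h$ maps onto an elementary abelian $2$-group of rank at least $(\ell_{2h}-\ell_h)/b$.
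\end{lem}

\begin{proof}
If $\phi\in\Gamma_h$, then $\phi-1$ maps $\mathfrak i$ into $\mathfrak i^{h+1}$. It therefore maps $\mathfrak i^j$ into $\mathfrak i^{j+h}$. So $\phi$ acts trivially on $W=D_{h+1}/D_{2h+1}$, which is an elementary abelian $2$-group. From the identity
\[
\phi\psi(y)\,y^{-1}=\phi\bigl(\psi(y)y^{-1}\bigr)\cdot\phi(y)y^{-1}
\]
we see that $\tau(\phi)=\bigl(\phi(y_i)y_i^{-1}\bigr)_{1\le i\le b}$ defines a homomorphism $\tau:\Gamma_h\to W^b$.

Conjugation by an element $w\in D_{2h-1}$ belongs to $\Gamma_h$, and its image under $\tau$ is $([w,y_i])_i\in\mathcal L_{2h}^b$. The coordinates of these images span $[\mathcal L_{2h-1},\mathcal L_1]$. So the image of $\tau$ has rank at least $\frac1b\dim[\mathcal L_{2h-1},\mathcal L_1]$.

Since $\mathcal L_1$ generates $\mathcal L$, every bracket of degree $2h$ lies in $[\mathcal L_{2h-1},\mathcal L_1]$. The space $\mathcal L_{2h}$ is spanned by such brackets together with squares of elements of $\mathcal L_h$, and squaring is additive modulo brackets. Hence $\dim[\mathcal L_{2h-1},\mathcal L_1]\ge\ell_{2h}-\ell_h$.
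\end{proof}

\subsection{Conclusion}

Put $k_h=b(\ell_1+\dots+\ell_h)$. An automorphism of $\Pi/D_{h+1}$ is determined by the images of the $y_i$, so $|\Gamma:\Gamma_h|\le2^{k_h}$. By \eqref{witt}, $k_h$ has order of magnitude $\lambda^h/h$. The rank in Lemma~\ref{johnson} has order of magnitude $\lambda^{2h}/h$, which is that of $k_h^2\log k_h$. Lemma~\ref{subspaces} therefore gives a constant $c>0$ such that
\[
\log s_{2^{2k_h}}(\Gamma)\ge c\,k_h^3\log k_h
\]
for all large $h$. The ratios $k_{h+1}/k_h$ are bounded, and Theorem~\ref{aut} follows. \qed

\appendix

\section{Results on finite groups}\label{appendix}

The first result is the case $H=G$ of a theorem of Nikolov and Segal on commutator subgroups $[H,G]$.

\begin{thm}[\cite{NS}]\label{NS}
There is a function $f$ with the following property. If $G$ is a finite group with a symmetric generating set $Y$, then every element of $[G,G]$ is a product of at most $f(|Y|)$ commutators $[g,y]$ with $g\in G$ and $y\in Y$.
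\end{thm}

Each such commutator is a product of two conjugates of elements of $Y$. The second result is due to Lucchini, Moscatiello and Spiga.

\begin{thm}[\cite{LMS}]\label{LMS}
There is an absolute constant $a$ such that, for every finite group $G$ and every subgroup $K\le G$, at most $a|G:K|^{3/2}$ maximal subgroups of $G$ contain $K$.
\end{thm}

The last one is the usual way to obtain lower bounds on subgroup growth.

\begin{lem}\label{subspaces}
Suppose that a subgroup of index at most $N$ in $\Gamma$ maps onto $\FF_p^e$. Then $s_{Np^k}(\Gamma)\ge p^{k(e-k)}$ for $0\le k\le e$.
\end{lem}

\begin{proof}
The graphs of the linear maps $\FF_p^{e-k}\to\FF_p^k$ are $p^{k(e-k)}$ distinct subgroups of index $p^k$ in $\FF_p^e$. Take their preimages.
\end{proof}

\end{document}
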